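\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{microtype}
\usepackage[numbers,square]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\algs}{\textnormal{\textsc{NearFar}}}
\DeclareMathOperator{\near}{near}
\DeclareMathOperator{\far}{far}

\title{A Short Proof for Deterministic Impartial Selection\\ with Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Impartial selection asks for at most $k$ winners among $n$ agents who cast votes for one another, subject to the rule that an agent's votes have no bearing on whether that agent wins.
Cembrano, Griesbach, and Stahlberg proved that, for weighted votes and $k$ at least about $2\sqrt{n}$, a deterministic impartial mechanism can collect roughly a fraction $1/\lceil 2n/k\rceil$ of the weight received by the $k$ best agents.
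We give a short proof of their theorem that needs only division with remainder and the fact that a maximum is at least an average.
The guarantee we obtain holds against the total weight of all votes, equals theirs for even $k$, and is slightly larger for odd $k$.
Their theorem on impartial assignment follows in a few more lines.
\end{abstract}

\section{Introduction}

Many groups choose their winners from their own ranks.
A learned society elects its officers, and the applicants to a funding program may be asked to grade each other's proposals.
Anyone who is both a judge and a candidate has a reason to underrate a close rival, and a rule that simply adds up the grades rewards such behavior.

\citet{alon} studied this conflict for the task of choosing $k$ out of $n$ agents.
They called for mechanisms that are \emph{impartial}, so that agents have no say in their own selection, and \emph{$\alpha$-optimal}, so that the winners receive at least $\alpha$ times as many votes as any $k$ agents do.
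No deterministic impartial mechanism achieves $\alpha>0$ if it must always fill all $k$ seats.
Once seats may stay empty, however, $\alpha=1/k$ is attainable for unweighted votes and $k\geq 2$~\citep{bjelde}.

The first deterministic guarantee for weighted votes is the main theorem of \citet*[Theorem~4.1]{cgs}.
It states that, whenever $1<k<n$ and $k-k\bmod 2\geq 2\sqrt{n}$, some deterministic impartial mechanism selecting at most $k$ agents is $\alpha$-optimal for
\begin{equation}\label{eq:cgs}
    \alpha=\frac{k-k\bmod 2}{k\left\lceil\frac{2n}{k-k\bmod 2}\right\rceil}.
\end{equation}
Their proof obtains candidate sets of equal size from the dual hypergraph of a regular bipartite graph.
It then uses K\H{o}nig's edge coloring theorem to split an optimal solution into groups of agents who never compete, and compares the mechanism with the best of these groups.
A separate reduction, which adds dummy agents, covers the values of $n$ and $k$ for which no suitable regular graph exists.

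\subsection{Our Contribution}

We prove the theorem in its whole range without hypergraphs, colorings, or a reduction.
The key step is to compare the winners with the total weight of all votes rather than with an optimal solution.
For this comparison it is enough that each winner is at least as good as the average member of its candidate set.
The position of the optimal agents thus plays no role, and candidate sets may have different sizes.

The sets can then be written down directly.
With $h=\lfloor k/2\rfloor$ and $b=\lceil n/h\rceil$, we divide the agents $1,\ldots,n$ once into intervals of length at most $b$ and once into residue classes modulo $h$.
Each interval picks a winner from the votes cast across a distance of at least $b$, and each class picks a winner from the remaining votes.
The two partitions are described in Section~\ref{sec:partitions}, and the proof is completed in Section~\ref{sec:selection}.
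It gives the guarantee $1/b$, which is~\eqref{eq:cgs} for even $k$ and exceeds it by the factor $k/(k-1)$ for odd $k$.

In Section~\ref{sec:assignment}, we apply the same argument to the assignment of agents to $m$ jobs.
This recovers the second result of \citet[Theorem~5.1]{cgs} without its assumption that $mk\leq 2n$.

\subsection{Related Work}

The study of impartiality goes back to \citet{clippel} for the division of a resource, and to \citet{holzman} and \citet{alon} for selection.
The latter two works already partition the agents so as to keep voters apart from candidates.
Among randomized mechanisms, \citet{fischer} found an optimal one for a single winner, and \citet{bjelde} treated several winners.
More recent work has added combinatorial constraints~\citep{constraints} and predictions~\citep{predictions} to the model.

The closest work is that of \citet{cgs}, and our mechanism is a variant of theirs.
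We take from them the idea that every agent runs twice, against disjoint sets of rivals, while every vote is counted once.
Their worked example for $n=9$ and $k=6$ has the same candidate sets as our construction.
Their coloring argument, applied to the set of all agents, would also bound the total weight; our observation is that averaging gives this bound directly.
We are not aware of an earlier simplification of their proof.

In combinatorics, a family of sets that contains, for every ordered pair $(i,j)$ of distinct elements, a set including $j$ but not $i$ is called \emph{completely separating}.
Such families were introduced by \citet{dickson}, and \citet{ramsay} studied those with a prescribed set size.
Our two partitions form a family of this kind, and we claim no novelty for it as a combinatorial object.
None of the results mentioned in this section is used in our proofs.

\section{Preliminaries}\label{sec:prelims}

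We use the model of \citet{cgs}.
The set of agents is $[n]\coloneqq\{1,\ldots,n\}$.
An instance is a matrix $A$ in the set $\calA_n$ of non-negative $n\times n$ matrices whose diagonal is zero, with $A_{ij}$ the weight of the vote of $i$ for $j$.
The \emph{score} of agent $j$ is $\sigma(j)\coloneqq\sum_{i\in[n]}A_{ij}$.
For any function $g$ on the agents and $S\subseteq[n]$, we abbreviate $g(S)\coloneqq\sum_{j\in S}g(j)$.
In particular, $\sigma([n])$ is the total weight of all votes.
We denote by $\opt_k$ a set of $k$ agents that maximizes $\sigma$.

An \emph{$(n,k)$-selection mechanism} $f$ maps each $A\in\calA_n$ to a set $f(A)$ of at most $k$ agents.
It is \emph{impartial} if, for every agent $i$, changing the $i$-th row of $A$ never changes whether $i\in f(A)$.
It is \emph{$\alpha$-optimal} if $\sigma(f(A))\geq\alpha\,\sigma(\opt_k)$ for every $A\in\calA_n$.

\section{Two Partitions}\label{sec:partitions}

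Fix $n,h\in\N$ and let $b\coloneqq\lceil n/h\rceil$.
Cutting the list $1,\ldots,n$ after every $b$-th entry partitions the agents into \emph{blocks}.
Grouping them by their remainder modulo $h$ partitions them into \emph{classes}.
Figure~\ref{fig:example} shows an example.
The following lemma collects all that we need about these sets.

\begin{lemma}\label{lem:partitions}
Let $n\leq h^2$.
There are at most $h$ blocks and at most $h$ classes, each with at most $b$ members.
Distinct agents $i$ and $j$ satisfy $|i-j|<b$ if they share a block, and $|i-j|\geq b$ if they share a class.
\end{lemma}

\begin{proof}
A block consists of at most $b$ consecutive integers, and there are $h$ remainders modulo~$h$.
Since $n\leq hb$, there are at most $h$ blocks and every remainder occurs at most $b$ times.
Distinct members of a class differ by at least $h$, and $h\geq b$ because $h$ is an integer with $h\geq n/h$.
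\end{proof}

\begin{figure}[t]
\centering
\begin{tabular}{c|cccc}
        & class 1 & class 2 & class 3 & class 4\\ \hline
block 1 & 1 & 2  & 3 &   \\
block 2 & 5 & 6  &   & 4 \\
block 3 & 9 &    & 7 & 8 \\
block 4 &   & 10 &   &
\end{tabular}
\caption{Blocks and classes for $n=10$, $h=4$, and $b=3$, as used when $k\in\{8,9\}$.
The mechanism of Section~\ref{sec:selection} counts the vote of agent~$6$ for agent~$2$ in block~1, and the vote of agent~$1$ for agent~$2$ in class~2.}
\label{fig:example}
\end{figure}

\section{Impartial Selection}\label{sec:selection}

We now prove the theorem of \citet{cgs}, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $n,k\in\N$ satisfy $1<k<n$ and $k-k\bmod 2\geq 2\sqrt{n}$, and put $h\coloneqq\lfloor k/2\rfloor$ and $b\coloneqq\lceil n/h\rceil$.
There is an impartial $(n,k)$-selection mechanism $f$ with $\sigma(f(A))\geq\sigma([n])/b$ for all $A\in\calA_n$.
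In particular, $f$ is $\alpha$-optimal for
\[
    \alpha=\frac{1}{b}\geq\frac{2h}{kb}
    =\frac{k-k\bmod 2}{k\left\lceil\frac{2n}{k-k\bmod 2}\right\rceil}.
\]
\end{theorem}

Agents in the same block are close to each other, and agents in the same class are far apart.
We therefore split each score by distance, writing $\sigma(j)=\near(j)+\far(j)$ with
\[
    \near(j)\coloneqq\sum_{i\in[n]\colon|i-j|<b}A_{ij}
    \qquad\text{and}\qquad
    \far(j)\coloneqq\sum_{i\in[n]\colon|i-j|\geq b}A_{ij}.
\]
The mechanism $\algs_k$, given as Algorithm~\ref{alg:select}, ranks the members of a block by $\far$ and the members of a class by $\near$.

\begin{algorithm}[ht]
\SetAlgoNoLine
\KwIn{$A\in\calA_n$}
\KwOut{a set of at most $k$ agents}
form $Y$ by taking from each block the agent $j$ with the largest $\far(j)$\;
form $Z$ by taking from each class the agent $j$ with the largest $\near(j)$\;
\Return $X\coloneqq Y\cup Z$
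\caption{$\algs_k(A)$, with all ties won by the largest index}
\label{alg:select}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis gives $n\leq h^2$, so Lemma~\ref{lem:partitions} applies and $|X|\leq 2h\leq k$.

An agent $i$ is selected exactly if it wins its block or its class.
By the lemma, the votes of $i$ do not enter $\far(j)$ for any $j$ in its block, nor $\near(j)$ for any $j$ in its class (for $j=i$, recall that $A_{ii}=0$).
Hence $i$ influences neither winner, and the mechanism is impartial.

A block $B$ has at most $b$ members, so its winner $w$ satisfies $\far(B)\leq b\far(w)$.
Summing over the blocks yields $\far([n])\leq b\far(Y)$.
Summing over the classes in the same way yields $\near([n])\leq b\near(Z)$.
As $Y,Z\subseteq X$ and all weights are non-negative,
\[
    \sigma(\opt_k)\leq\sigma([n])=\far([n])+\near([n])
    \leq b\far(X)+b\near(X)=b\,\sigma(X).\qedhere
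\]
\end{proof}

The ratio $1/b$ is exact for this mechanism for all $n$ and $k$ in the theorem, as an adaptation of the instance of \citet[Theorem~4.4]{cgs} shows.
Let each $j\in[b]$ receive a vote of weight one from agent $j+h$, who exists because $b+h\leq 2h<n$, and let all other weights be zero.
Then $\near$ vanishes, so each class is won by its largest member, who lies outside $[b]$.
Of the agents in $[b]$, only the winner of the first block is selected.
Thus $\sigma(X)=1$, while $\sigma(\opt_k)=b$.

\section{Impartial Assignment}\label{sec:assignment}

Suppose now that there are $m$ jobs and that the agents cast votes $A_\ell\in\calA_n$ for each job $\ell\in[m]$.
We write $\sigma_\ell$, $\near_\ell$, and $\far_\ell$ for the scores computed from $A_\ell$.
An \emph{$(n,m,k)$-assignment mechanism} returns pairwise disjoint sets $X_1,\ldots,X_m$ of at most $k$ agents each, and the value of this assignment is $\sum_{\ell\in[m]}\sigma_\ell(X_\ell)$.
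The mechanism is \emph{impartial} if no agent $i$ can change the set $\{\ell\colon i\in X_\ell\}$ by changing its votes.
It is \emph{$\alpha$-optimal} if it always attains at least $\alpha$ times the largest value of any assignment.

\citet[Theorem~5.1]{cgs} obtain half of the guarantee~\eqref{eq:cgs} under the additional condition $mk\leq 2n$.
Their result is contained in the following one.

\begin{theorem}\label{thm:assignment}
Let $n$, $k$, and $b$ be as in Theorem~\ref{thm:main}.
For every $m\in\N$, there is an impartial and $1/(2b)$-optimal $(n,m,k)$-assignment mechanism.
\end{theorem}

\begin{proof}
For each agent $j$, define
\[
    F(j)\coloneqq\max_{\ell\in[m]}\far_\ell(j),\qquad
    N(j)\coloneqq\max_{\ell\in[m]}\near_\ell(j),\qquad
    v(j)\coloneqq\max_{\ell\in[m]}\sigma_\ell(j),
\]
so that $v(j)\leq F(j)+N(j)\leq 2v(j)$.
Run Algorithm~\ref{alg:select} with $F$ and $N$ in place of $\far$ and $\near$, and assign each $j\in X$ to the first job $\ell$ with $\sigma_\ell(j)=v(j)$.
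Since $|X|\leq k$, this is a valid assignment, and its value is $v(X)$.

As before, an agent has no influence on the winners of its block and its class.
Its job depends only on the votes it receives, so the mechanism is impartial.
Finally, no assignment has a value above $v([n])$, and summing over blocks and over classes as in the proof of Theorem~\ref{thm:main} gives
\[
    v([n])\leq F([n])+N([n])\leq b\,F(X)+b\,N(X)\leq 2b\,v(X).\qedhere
\]
\end{proof}

\section{Discussion}

The proof shows where both parameters of the theorem come from.
The ratio $1/b$ is the reciprocal of the largest size of a candidate set.
The condition $k-k\bmod 2\geq 2\sqrt{n}$ serves only to ensure $b\leq h$, so that no two agents share both a block and a class.
It cannot be weakened for this type of construction, since two partitions into at most $h$ sets each have at most $h^2$ non-empty intersections.

The comparison with the total weight, which makes the proof short, also limits what it can give.
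If all off-diagonal weights are equal, any $k$ agents receive exactly a fraction $k/n$ of the total.
Against this benchmark, Theorem~\ref{thm:main} is thus within a factor of roughly two of the best possible, even among mechanisms that are not impartial.
A proof of a guarantee above $k/n$ has to compare the winners with a smaller quantity, such as $\sigma(\opt_k)$ itself.

\end{document}
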